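\documentclass[10pt,reqno]{article}
\usepackage{amsmath,amssymb,amsthm,geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}{Definition}
\numberwithin{equation}{section}
\def\RR{\mathbb{R}}
\def\CC{\mathbb{C}}
\def\E{\mathcal{E}}
\def\Q{\mathcal{Q}}
\def\O{\mathcal{O}}
\def\p{\partial}
\def\n{\nabla}
\def\Om{\Omega}
\def\eps{\varepsilon}
\def\dist{\operatorname{dist}}
\def\dv{\operatorname{div}}

\begin{document}
\title{Optimal shape recovery of elastic inclusions\\ from elastic moment tensors}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine how accurately elastic moment tensors (EMTs) identify a finite collection of isotropic inclusions in any dimension $d\ge2$. The Lam\'e constants are unknown and may differ between components, and their jumps may have any signs. If the boundaries are of class $C^s$ with $s>1$, the EMTs of order at most $N$, known up to an error $\eps$, determine them within $C(N^{-s}+|\log\eps|^{-s})$ in the Hausdorff distance. Both terms are sharp. The same argument shows that $|\log \eps|^{-s}$ is the optimal modulus of stability for recovering inclusions from a local displacement-to-traction map, and that analytic inclusions are H\"older stable. We also give an explicit non-iterative formula that recovers multiple inhomogeneous inclusions from EMTs when the shear modulus jumps with one sign. Its error is $O(1/N)$ for sets of positive reach.
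\end{abstract}

\section{Introduction}
Let $\RR^d$, $d\ge2$, be filled with an isotropic material whose elastic tensor $\CC_0$ has Lam\'e constants $(\lambda,\mu)$, where $\mu>0$ and $d\lambda+2\mu>0$. A bounded open set $\Om$, possibly disconnected, is occupied by other isotropic materials, and $\CC$ denotes the resulting tensor field. A background solution $H$, that is, a solution of $\dv(\CC_0\n H)=0$, produces the displacement $u$ given by
\begin{equation}\label{eq:trans}
\dv(\CC\n u)=0\ \text{ in }\RR^d,\qquad u(x)-H(x)=O(|x|^{1-d})\ \text{ as }|x|\to\infty.
\end{equation}
The coefficients of the multipole expansion of $u-H$ are the elastic moment tensors (EMTs) \cite{AK,AKNT}. In contracted form, the EMTs of order at most $N$ are the numbers
\begin{equation}\label{eq:EMT}
M(H,F)=\int_\Om(\CC-\CC_0)\n u:\n F\,dx,\qquad H,F\in\mathcal P_N,
\end{equation}
where $\mathcal P_N$ is the space of polynomial background solutions of degree at most $N$. We ask how much of $\Om$ these numbers determine.

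The leading EMTs give an equivalent disk or ellipse \cite{AKNT}, and higher orders have been used to refine it iteratively \cite{LY}. Cho and Lim \cite{CL} found explicit formulas for the Fourier coefficients of a small perturbation of one disk with known Lam\'e constants. They left open the treatment of multiple inclusions, unknown material parameters and less regular boundaries, as well as error estimates. For a single planar conductivity inclusion, conformal mapping gives non-perturbative formulas \cite{CHKL}.

The question of accuracy is also open for complete boundary data. Building on Isakov's singular solutions \cite{Is}, Alessandrini and Di Cristo \cite{AD} proved stability with modulus $|\log\eps|^{-\gamma}$ for a conductivity inclusion. Alessandrini, Di Cristo, Morassi and Rosset \cite{ADMR} did the same for an elastic one. In both results $\gamma>0$ is unspecified. The examples of Di Cristo and Rondi \cite{DR}, which follow Mandache \cite{Ma}, show that a power of the logarithm cannot be avoided. Lipschitz or H\"older estimates are available for finite-dimensional families \cite{As,Ca}. Monotonicity methods characterize quite general elastic inclusions \cite{EGH,GHP}. To our knowledge, neither the optimal exponent $\gamma$ nor the optimal rate in $N$ has been found.

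We find both. For inclusions of class $C^s$, $s>1$, the rate is
\[
N^{-s}+|\log\eps|^{-s}
\]
(Theorems \ref{thm:rates} and \ref{thm:sharp}). Boundary measurements on an arbitrary open patch give exactly $\gamma=s$. For analytic inclusions, the convergence in $N$ is exponential and the stability is of H\"older type. All the upper bounds follow from one inequality (Theorem \ref{thm:main}). Theorem \ref{thm:formula} adds a closed reconstruction formula that needs neither an initial guess nor the moduli of the inclusions.

As in \cite{Is,AD,ADMR}, we probe the interface with nearby sources. Two changes lead to the sharp rate. First, we divide the difference of the two Green operators by the size of the perturbation. The sources can then stay at a distance comparable to the width of a boundary defect, which is much larger than its height. Second, we propagate smallness in both variables of the Green kernel at once, with an exponent that is linear in the distance to the interface.

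Section \ref{sec:pre} sets up the data and the shape derivative. Section \ref{sec:prop} treats the propagation of smallness, and Section \ref{sec:half} the transmission problem for a half-space. The optimal estimates are proved in Section \ref{sec:opt} and the explicit formula in Section \ref{sec:formula}. Section \ref{sec:conc} discusses what remains open.

\section{Preliminaries}\label{sec:pre}
We fix a large number $A$. A \emph{medium} is a measurable field of isotropic tensors, $\CC\n u=\tilde\lambda(\dv u)I+\tilde\mu(\n u+\n u^T)$, with $\tilde\mu$ and $d\tilde\lambda+2\tilde\mu$ in $[A^{-1},A]$. We write $B_r$ for the ball of radius $r$ about the origin and $x=(x',x_d)$. The constants $c$, $C$ and those implied by $\lesssim$ depend only on the a priori data, unless stated otherwise.

The components of a background solution are biharmonic. We use the following standard fact \cite{Jo}. Let $b$ solve a fixed elliptic equation with constant coefficients in a connected open set. If $|b|\le1$ there and $|b|\le\eps$ on a fixed ball, then on each compact subset
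\begin{equation}\label{eq:john}
|b|\le C\eps^{\gamma},
\end{equation}
where $C$ and $\gamma>0$ depend only on the equation and the sets.

\subsection{Green operators and EMTs}
Let $\O$ be $\RR^d$ or a bounded domain. Let $V$ be the completion of $C_c^\infty(\O)^d$ in the norm $\|\n\cdot\|_{L^2}$, taken modulo constants if $\O=\RR^2$. By Korn's inequality, $a(u,\varphi)=\int\CC\n u:\n\varphi$ is coercive on $V$. For $f,f'\in V'$ we define
\[
a(u^f,\cdot)=f,\qquad \E(f,f')=f'(u^f).
\]
We identify a matrix field $g\in L^2$ with the functional $\varphi\mapsto\int g:\n\varphi$ and call it a \emph{source}. Subscripts indicate the medium, and $0$ refers to the background. For two media,
\begin{equation}\label{eq:diff}
(\E_2-\E_1)(f,f')=\int(\CC_1-\CC_2)\n u_1^f:\n u_2^{f'}.
\end{equation}
If a sequence of media converges almost everywhere, then the fields $\n u^g$ converge in $L^2$. This remains true if the domains $\O$ exhaust $\RR^d$ along the sequence.

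Let $\O=\RR^d$. The solution of \eqref{eq:trans} is $u=H+w$, where $w\in V$ and
\begin{equation}\label{eq:w}
a(w,\varphi)=-\int_\Om(\CC-\CC_0)\n H:\n\varphi\qquad\text{for all }\varphi\in V.
\end{equation}
Thus \eqref{eq:EMT} makes sense whenever $\n H,\n F\in L^2(\Om)$, and it is a bounded form in these gradients. If $H,F\in V$, $f=a_0(H,\cdot)$ and $f'=a_0(F,\cdot)$, then $u=u^f$ and
\begin{equation}\label{eq:ME}
M(H,F)=\E_0(f,f')-\E(f,f').
\end{equation}

\subsection{Admissible inclusions and measurements}
Fix $s>1$ and put $\alpha=\min\{s-1,1\}$. For integer $s$, we read $C^s$ as $C^{s-1,1}$.

\begin{definition}
An inclusion is \emph{admissible} if the following conditions hold.
\begin{itemize}
\item[(i)] $\Om=\{\rho<0\}\ne\emptyset$, where $\|\rho\|_{C^s(\RR^d)}\le A$, $|\rho|+|\n\rho|\ge A^{-1}$, and $\rho\ge A^{-1}$ outside $B_1$.
\item[(ii)] $\RR^d\setminus\overline\Om$ is connected.
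\item[(iii)] The medium equals $\CC_0$ outside $\Om$. On each component of $\Om$ it is constant and satisfies $|\CC-\CC_0|\ge A^{-1}$.
\end{itemize}
\end{definition}
Every sequence of admissible inclusions has a subsequence converging to an admissible one, in the sense that $\rho$ converges in $C^1_{\rm loc}$ and the moduli of the components converge. For two admissible inclusions we set
\[
\delta=d_{\rm H}(\p\Om_1,\p\Om_2),\qquad \tau=\|\CC_1-\CC_2\|_{L^\infty(\Om_1\cap\Om_2)},\qquad
\omega=\sup_{\p\Om_1}|\n_T\rho_2|+\delta^\alpha.
\]
Here $d_{\rm H}$ is the Hausdorff distance and $\n_T$ is the tangential gradient, so $\omega$ controls the angle between the two boundaries. Since $|\rho_2|\lesssim\delta$ on $\p\Om_1$, interpolation between $C^0$ and $C^s$ gives
\begin{equation}\label{eq:interp}
\omega\lesssim\delta^{1-1/s}\lesssim\delta^{\alpha/2}.
\end{equation}

We consider two kinds of data. Each comes with a domain $\O$, a ball $B_*\subset\O$ away from the inclusions, and an error $\eps(N)$ that is nondecreasing in $N$.

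\emph{EMT data.} Here $\O=\RR^d$ and
\[
\eps(N)=\sup\big\{|(M_1-M_2)(H,F)|:\ H,F\in\mathcal P_N,\ \|\n H\|_{L^2(B_2)},\|\n F\|_{L^2(B_2)}\le1\big\}.
\]
Choose $B_*$ so far away that, for $g$ supported in $B_*$, the Taylor polynomial of $u_0^g$ of degree $N$ approximates it in $\|\n\cdot\|_{L^2(B_2)}$ within $C2^{-N}\|g\|_{L^2}$. These polynomials belong to $\mathcal P_N$. Suppose that
\begin{equation}\label{eq:lipM}
|(M_1-M_2)(H,F)|\lesssim\eta\,\|\n H\|_{L^2(B_2)}\|\n F\|_{L^2(B_2)}
\end{equation}
for all background solutions in $B_2$. This always holds with $\eta=1$. Then \eqref{eq:ME} gives
\begin{equation}\label{eq:far}
|(\E_2-\E_1)(g,g')|\lesssim(\eps(N)+2^{-N}\eta)\|g\|_{L^2}\|g'\|_{L^2}\qquad\text{for $g,g'$ supported in }B_*.
\end{equation}

\emph{Boundary data.} Let $D\subset B_1$ be a Lipschitz domain and let $\Gamma\subset\p D$ be nonempty and relatively open. In this case admissibility also requires that $\dist(\Om,\RR^d\setminus D)\ge A^{-1}$ and that $D\setminus\overline\Om$ be connected. The displacement-to-traction map is defined by $\langle\Lambda\phi,\psi\rangle=\int_D\CC\n u:\n v$, where $u,v$ are the solutions in $D$ with traces $\phi,\psi$. For every $N$, we let $\eps(N)=\eps_\Gamma$ be the norm of the form $\Lambda_1-\Lambda_2$ on the functions in $H^{1/2}(\p D)^d$ supported in $\Gamma$.

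Let $\O$ be the union of $D$ and a small ball centered on $\Gamma$, and take $\overline{B_*}\subset\O\setminus\overline D$. For sources in $B_*$, the right-hand side of \eqref{eq:diff} equals $\langle(\Lambda_1-\Lambda_2)u_1^g,u_2^{g'}\rangle$, and both traces are supported in $\Gamma$. Hence \eqref{eq:far} holds for these data with $\eta=0$.

\subsection{Shape derivative of the Green operator}
\begin{lemma}\label{lem:shape}
Let $\Phi={\rm id}+\theta$ be a bi-Lipschitz map of $\O$ onto itself, with $\theta=0$ outside a closed set $U$. Suppose that $\|\n\theta\|_{L^\infty}+\|\CC_2\circ\Phi-\CC_1\|_{L^\infty}\le\eta$, with $\eta$ small. If $f$ and $f'$ annihilate the fields that vanish outside $U$, then
\[
(\E_2-\E_1)(f,f')=-\int \mathbb B\n u_1^f:\n u_1^{f'}+O(\eta^2)\|f\|_{V'}\|f'\|_{V'},
\]
where
\[
\mathbb BX:Y=(\CC_2\circ\Phi-\CC_1)X:Y+(\dv\theta)\,\CC_1X:Y-\CC_1(X\n\theta):Y-\CC_1X:(Y\n\theta).
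\]
\end{lemma}
\begin{proof}
Composition with $\Phi$ leaves $f$ and $f'$ unchanged. A change of variables gives
\[
a_2(u\circ\Phi^{-1},\varphi\circ\Phi^{-1})=a_1(u,\varphi)+\int\mathbb B\n u:\n\varphi+O(\eta^2)\|u\|_V\|\varphi\|_V.
\]
The claim follows from the Neumann series for the inverse of this form.
\end{proof}

\section{Propagation of smallness to the boundary}\label{sec:prop}
Let $\mathcal C=\{|x|<r_0,\ x_d>A_1|x'|^{1+\alpha}\}$ with $r_0<1$. For a source $g$, write $g_\ell=\ell^{-d/2}g(\cdot/\ell)$.

\begin{lemma}\label{lem:prop}
There is a closed ball $K\subset\mathcal C$ with the following property. Consider a sequence of numbers $\ell\to0$ and $N$ with $N\ell\to\infty$, and a sequence of symmetric forms $\Q$ of norm at most $1$ on $L^2(\mathcal C)$. Suppose that their kernels $k(x,y)$ are biharmonic in each variable and satisfy
\[
|k|\le\ell^{-d}\ \text{ on }\mathcal C\times\mathcal C,\qquad |k|\le e^{-N}\ \text{ on }K\times K.
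\]
Then $\Q(g_\ell,g'_\ell)\to0$ for all $g,g'\in C_c^\infty(\{x_d>2\})$.
\end{lemma}
\begin{proof}
\emph{Step 1: a three-ball inequality.} Let $k$ be biharmonic in each variable on $B_R\times B_R$, and set $n(r)=\|k\|_{L^2(B_r\times B_r)}$. If $R/2\le r_1<r_2<R-\sigma$ and $0<\sigma<R/4$, then
\begin{equation}\label{eq:3ball}
n(r_2)\le C(R/\sigma)^C\,n(r_1)^\gamma\, n(R)^{1-\gamma},\qquad
\gamma=\frac{\log((R-\sigma)/r_2)}{\log((R-\sigma)/(r_1-\sigma))}.
\end{equation}
To see this, write a biharmonic function as $b=p+|x|^2q$ with $p,q$ harmonic. Since $\Delta b=(2d+4x\cdot\n)q$, expansion in homogeneous harmonics and interior estimates give
\[
\|q\|_{L^2(B_{r-\sigma})}\le\|\Delta b\|_{L^2(B_{r-\sigma})}\lesssim\sigma^{-2}\|b\|_{L^2(B_r)}.
\]
Applying this in both variables reduces \eqref{eq:3ball} to kernels that are harmonic in each variable. For such a kernel, $n(r)^2$ is a power series in $r$ with nonnegative coefficients. Hence $\log n$ is convex in $\log r$, which proves \eqref{eq:3ball}.

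\emph{Step 2: a chain of balls.} Shrinking $\mathcal C$, we may assume $\alpha<1$. Fix $0<\beta<\alpha$, and put $R_t=t^{1-\beta}$ and $\sigma_t=t^{1+\beta}$. Let $Z_t(h)$ be the ball with center $(R_t+\sigma_t)e_d$ and lowest point $he_d$. The ball $Z_t:=Z_t(\sigma_t)$ has radius $R_t$, and its points satisfy $x_d\ge\sigma_t+|x'|^2/(2R_t)$. By Young's inequality,
\[
A_1|x'|^{1+\alpha}\le |x'|^2/(2R_t)+CR_t^{(1+\alpha)/(1-\alpha)}.
\]
The last term is $o(\sigma_t)$ because $\beta<\alpha$. Thus $Z_t\subset\mathcal C$ for $t\le t_0$, where $t_0$ is small and fixed. We take $K=\overline{Z_{t_0}(t_0)}$.

Set $m(t)=\ell^d\|k\|_{L^2(Z_t(t)\times Z_t(t))}$. We have $Z_{t/2}(t/2)\subset Z_t(t/2)$. Apply \eqref{eq:3ball} with $\sigma=\sigma_t$ to the concentric balls $Z_t(t)\subset Z_t(t/2)\subset Z_t$. This gives
\[
m(t/2)\le t^{-C}m(t)^{\gamma_t},\qquad\gamma_t=\tfrac12+O(t^\beta).
\]
For $t_i=2^{-i}t_0$, the product of the numbers $2\gamma_{t_i}$ converges to a positive limit. Since $m(t_0)\le e^{-N}$, iteration yields
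\begin{equation}\label{eq:chain}
m(t_i)\le t_i^{-C}e^{-cNt_i}.
\end{equation}

\emph{Step 3: the last ball.} Choose $t=t_i$ with $\ell/4<\sigma_t\le\ell$, and write $Z=Z_t$ and $R=R_t$. Then $R/\ell\ge\ell^{-2\beta/(1+\beta)}$. Far along the sequence, the supports of $g_\ell$ and $g'_\ell$ therefore lie in the concentric ball $Z'$ of radius $R-\ell$. The concentric ball $Z''$ of radius $R/2$ lies in $Z_{t'}(t')$, where $t'$ is the member of $\{t_i\}$ in $(R/4,R/2]$. By \eqref{eq:chain},
\[
\|k\|_{L^2(Z''\times Z'')}\le\ell^{-C}e^{-cNR}.
\]

Let $\Pi$ be the orthogonal projection onto spherical harmonics of degree at most $n$, acting on each sphere concentric with $Z$. If $b$ is biharmonic in $Z$, then
\[
\|b-\Pi b\|_{L^2(Z')}\le\frac Rn\|\n b\|_{L^2(Z')}\lesssim\frac R{n\ell}\|b\|_{L^2(Z)}.
\]
We use this in each variable, together with $\|\Q\|\le1$, and obtain
\[
\Q(g_\ell,g'_\ell)=\Q(\Pi g_\ell,\Pi g'_\ell)+O\big(R/(n\ell)\big).
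\]
The kernel $\Pi_x\Pi_yk$ is a polynomial of degree at most $n+2$ in each variable. Its $L^2$ norm on $Z\times Z$ is therefore at most $C^n$ times its norm on $Z''\times Z''$. Hence
\[
|\Q(g_\ell,g'_\ell)|\lesssim\big(R/(n\ell)+C^n\ell^{-C}e^{-cNR}\big)\|g\|_{L^2}\|g'\|_{L^2}.
\]
Take $n=\lfloor c_1NR\rfloor$ with $c_1$ small. The first term is $O(1/(N\ell))$. The second tends to zero because $NR/\log(1/\ell)\to\infty$.
\end{proof}

\section{Transmission problem for a half-space}\label{sec:half}
Let $\RR^d_-=\{x_d<0\}$, and let $\mathcal G$ be the set of sources in $C_c^\infty(\{x_d>5\})$. For a constant isotropic medium $\mathbb A$, let $u^g_{\mathbb A}$ be the solution for the medium equal to $\mathbb A$ in $\RR^d_-$ and to $\CC_0$ elsewhere. Let $\E^t$ be the form $\E$ for the medium equal to $\mathbb A$ in $\{x_d<t\}$ and to $\CC_0$ elsewhere.

\begin{lemma}\label{lem:half}
Let $\mathbb A,\mathbb A'$ be constant media, and let $\dot\CC$ be any constant isotropic tensor. If
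\[
\int_{\RR^d_-}\dot\CC\n u^g_{\mathbb A}:\n u^{g'}_{\mathbb A'}=0\qquad\text{for all }g,g'\in\mathcal G,
\]
then $\dot\CC=0$.
\end{lemma}
\begin{proof}
Let $\mathcal V$ be the closure in $L^2(\RR^d_-)$ of the strains of those $v\in V$ that solve $\dv(\mathbb A\n v)=0$ in $\RR^d_-$. We first show that the strains of the $u^g_{\mathbb A}$ are dense in $\mathcal V$.

Suppose that $S\in\mathcal V$ satisfies $\int_{\RR^d_-}\mathbb AS:\n u^g_{\mathbb A}=0$ for all $g\in\mathcal G$. Define $z\in V$ by $a(z,\varphi)=\int_{\RR^d_-}\mathbb AS:\n\varphi$, where $a$ is the form of the half-space medium. Then $\int g:\n z=0$ for all $g\in\mathcal G$. By analyticity, $z$ is constant in $\{x_d>0\}$, so it is a limit in $V$ of test functions supported in $\RR^d_-$. As $\dv(\mathbb AS)=0$ there, we get $a(z,z)=0$. Thus $\int_{\RR^d_-}\mathbb AS:\n\varphi=0$ for all $\varphi\in V$, and $S=0$.

The hypothesis now extends to any pair of fields in $V$ that solve the $\mathbb A$-system and the $\mathbb A'$-system in $\RR^d_-$. Let $p$ be the Newtonian potential of $\phi\in C_c^\infty(\{x_d>0\})$ with $\int\phi=1$. In $\RR^d_-$, the field $\n p$ is divergence free and solves every isotropic system. Using it twice gives $\dot\mu=0$.

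Next, take the solutions in the homogeneous media $\mathbb A$ and $\mathbb A'$ with source $\phi\,e_1\otimes e_1$. Their divergences are positive multiples of $\p_1^2p$, which does not vanish identically in $\RR^d_-$. Hence $\dot\lambda=0$.
\end{proof}

By Lemma \ref{lem:shape}, the derivative $\mathcal S(g,g')=\p_t\E^t(g,g')|_{t=0}$ exists for $g,g'\in\mathcal G$.

\begin{lemma}\label{lem:lin}
Let $\mathbb A\ne\CC_0$, let $\dot h\in\RR$, and let $\dot\CC$ be constant and isotropic. If
\[
\dot h\,\mathcal S(g,g')=\int_{\RR^d_-}\dot\CC\n u^g_{\mathbb A}:\n u^{g'}_{\mathbb A}\qquad\text{for all }g,g'\in\mathcal G,
\]
then $\dot h=0$ and $\dot\CC=0$.
\end{lemma}
\begin{proof}
Replace $g,g'$ by $g_R,g'_R$ with $R\ge1$. The right-hand side is unchanged, while the left-hand side is divided by $R$. Hence both sides vanish, and $\dot\CC=0$ by Lemma \ref{lem:half}.

If $\dot h\neq0$, then $\mathcal S=0$ on $\mathcal G\times\mathcal G$. Translating the sources upwards shows that $\E^t(g,g')$ is constant for $t\le0$. It therefore equals its limit $\E_0(g,g')$ as $t\to-\infty$. Now \eqref{eq:diff} and Lemma \ref{lem:half} with $\mathbb A'=\CC_0$ give $\mathbb A=\CC_0$, a contradiction.
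\end{proof}

We also need uniqueness, which follows from the classical argument of \cite{Is}.

\begin{lemma}\label{lem:uniq}
If two admissible inclusions satisfy $\E_1=\E_2$ for sources in $B_*$, then their media coincide.
\end{lemma}
\begin{proof}
Let $G$ be the component of $\O\setminus(\overline{\Om_1}\cup\overline{\Om_2})$ containing $B_*$. The kernel of $\E_2-\E_1$ is analytic on $G\times G$, so it vanishes there.

Suppose that $\p G$ contains a point of $\p\Om_1\setminus\overline{\Om_2}$. Dilations about this point turn the first medium into a half-space medium and the second into $\CC_0$. By \eqref{eq:diff} and Lemma \ref{lem:half}, the tensor of that component equals $\CC_0$, which is excluded. The same holds with the indices exchanged. Thus $\O\cap\p G\subset\p\Om_1\cap\p\Om_2$. Since each $\O\setminus\overline{\Om_i}$ is connected, both sets equal $G$, and $\Om_1=\Om_2$. Dilating about a boundary point of each component and using Lemma \ref{lem:half} again identifies the moduli.
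\end{proof}

\section{Optimal shape recovery}\label{sec:opt}
\subsection{Stability estimates}
The following inequality holds for both kinds of data. We prove it at the end of this subsection.

\begin{theorem}\label{thm:main}
There is a constant $C$ such that any two admissible inclusions satisfy
\begin{equation}\label{eq:main}
N\delta+\tau\le C\omega+e^{CN}\eps(N)\qquad\text{for all }N\ge C.
\end{equation}
\end{theorem}

Rates follow by bounding $\omega$ in terms of $\delta$.

\begin{theorem}\label{thm:rates}
Let two admissible inclusions be given. Let $N\ge C$ and $\eps=\eps(N)\le1/2$.
\begin{itemize}
\item[(a)] For every $s>1$,
\[
\delta\le C\big(N^{-s}+|\log\eps|^{-s}\big),\qquad\tau\le C\big(N^{1-s}+|\log\eps|^{1-s}\big).
\]
\item[(b)] Suppose that $s=2$ and that each $\rho_i$ extends holomorphically, with bound $A$, to the complex $A^{-1}$-neighborhood of $\p\Om_i$. Then $\delta+\tau\le C(e^{-cN}+\eps^c)$.
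\item[(c)] Suppose that $s=2$ and $\Om_i=\{|x|<R_i(x/|x|)\}$, where the $R_i\ge A^{-1}$ are spherical polynomials of degree at most $n$, $n\ge1$. Suppose also that $\rho_i=|x|-R_i(x/|x|)$ within distance $(2A)^{-1}$ of $\p\Om_i$. If $N\ge Cn$, then $\delta+\tau\le e^{Cn}\eps$.
\end{itemize}
For boundary data we may let $N\to\infty$. This gives $\delta\le C|\log\eps_\Gamma|^{-s}$ in case (a), and $\delta+\tau\le C\eps_\Gamma^c$ in case (b).
\end{theorem}

Part (c) is a non-perturbative counterpart of the result of \cite{CL}: EMTs of order comparable to $n$ determine a boundary with modes up to degree $n$.

\begin{proof}
Using \eqref{eq:main} with its smallest admissible order gives $\tau\lesssim\omega+\eps$.

(a) For $C\le n\le N$, inequalities \eqref{eq:main} and \eqref{eq:interp} give $\delta\lesssim n^{-s}+e^{Cn}\eps$. Take $n=\min\{N,\lfloor c|\log\eps|\rfloor\}$ with $c$ small. If this number is below $C$, the bound on $\delta$ is trivial. The bound on $\tau$ follows from \eqref{eq:interp}.

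(b) Let $L=\log(e+1/\delta)$. We claim that $\omega\lesssim L\delta$, which needs proof only for small $\delta$. In analytic charts of $\p\Om_1$, the function $\rho_2$ is bounded on a fixed complex neighborhood and is $O(\delta)$ at real points. By the two-constants theorem it is $O(\delta)$ within distance $c/L$ of the real points, and Cauchy's estimate proves the claim.

Let $n=\lceil C_1L\rceil$ with $C_1$ large. If $n\le N$, then \eqref{eq:main} gives $\delta\lesssim\delta^{-C}\eps$. Otherwise $\delta\lesssim e^{-cN}$. In both cases the bounds on $\delta$ and $\tau$ follow.

(c) Bernstein's inequality for $R_1-R_2$ gives $\omega\lesssim n\delta$. Apply \eqref{eq:main} with an order equal to a large multiple of $n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Suppose that the theorem fails. Then for each $j$ there are two admissible inclusions and an order $N\ge j$ with
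\begin{equation}\label{eq:contra}
N\delta+\tau>j\omega+e^{jN}\eps(N).
\end{equation}
We suppress the index $j$ and pass to subsequences without comment.

\emph{Step 1: choice of the scale.} Since $\delta$ and $\tau$ are bounded, $\eps(N)\to0$. By \eqref{eq:far} with $\eta=1$ and Lemma \ref{lem:uniq}, both inclusions converge to the same limit $\Om$. In particular $\delta,\tau\to0$. Set
\[
\ell=\max\{\sqrt j/N,\ \delta^{1-\alpha/4}\},\qquad\eta=\delta/\ell+\tau>0.
\]
Then
\begin{equation}\label{eq:scales}
\ell\to0,\qquad N\ell\to\infty,\qquad\eta\to0,\qquad\omega/\eta\to0,\qquad\eps(N)\le2^{-N}\eta\ \text{ for large }j.
\end{equation}
For the fourth assertion, note that if $\ell=\sqrt j/N$, then $\eta\ge(N\delta+\tau)/\sqrt j>\sqrt j\,\omega$. Otherwise $\eta\ge\delta^{\alpha/4}$, and \eqref{eq:interp} applies. The fifth assertion follows from \eqref{eq:contra} and $N\delta+\tau\le N\eta$.

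\emph{Step 2: a deformation of size $\eta$.} Fix a smooth vector field $X$ with $|X|\le1$ that points strictly outwards along $\p\Om$. Its flow gives coordinates $(y,t)$ near $\p\Om$, with $y$ in a smooth compact hypersurface. In these coordinates $\p\Om_i=\{t=f_i(y)\}$, with $f_i$ bounded in $C^{1,\alpha}$. The function $h=f_2-f_1$ satisfies
\[
\delta\le\|h\|_{L^\infty}\lesssim\delta,\qquad\|\n h\|_{L^\infty}\lesssim\omega.
\]
The last bound follows by differentiating $\rho_2(y,f_2(y))=0$ and $\rho_2(y,f_1(y))$. The values of $\n\rho_2$ at these two points differ by $O(\delta^\alpha)$.

Fix $\zeta\in C_c^\infty(-1,1)$ with $\zeta(0)=1$, and define
\[
\Phi(y,t)=\Big(y,\ t+h(y)\,\zeta\big((t-f_1(y))/\ell\big)\Big).
\]
This map sends $\Om_1$ onto $\Om_2$ and is the identity at distances greater than $\ell$ from $\p\Om_1$. With $\theta=\Phi-{\rm id}$, we have $\|\n\theta\|_{L^\infty}+\|\CC_2\circ\Phi-\CC_1\|_{L^\infty}\lesssim\eta$. By Lemma \ref{lem:shape}, the form
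\[
\Q=\eta^{-1}(\E_2-\E_1)
\]
is uniformly bounded on $L^2(E)$, where $E=\{x\in\O:\dist(x,\Om_1)>\ell\}$.

For EMT data, the same lemma proves \eqref{eq:lipM} with the present $\eta$. Indeed, subtract the means of $H$ and $F$, multiply by a cutoff in $B_2$ that equals $1$ on $B_{3/2}$, and use \eqref{eq:ME}. For both kinds of data, \eqref{eq:far} and \eqref{eq:scales} now show that $\Q$ has norm $O(2^{-N})$ on $L^2(B_*)$.

\emph{Step 3: $\Q$ is small at scale $\ell$.} For a fixed source $g'$, the functional $\Q(\cdot,g')$ is represented by $\eta^{-1}\n(u_2^{g'}-u_1^{g'})$, which is biharmonic in $E$. By symmetry, the kernel $k$ of $\Q$ is biharmonic in each variable. Interior estimates give $|k|\lesssim\ell^{-d}$ at pairs of points whose distance from the complement of $E$ is at least $\ell$. They also give a uniform bound on each compact subset of $(\O\setminus\overline\Om)^2$. Applying \eqref{eq:john} to $(\Delta_x^2+\Delta_y^2)k=0$ shows that $|k|\lesssim e^{-cN}$ on each such compact set, with constants independent of $j$.

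Choose $z\in\p\Om_1$ as follows. If $\delta/\ell\ge\tau$, take a point where $|h|$ is largest. Otherwise take a boundary point of a component on which the moduli differ by $\tau$. Use Euclidean coordinates with origin $z$ and outward normal $e_d$. These coordinate systems converge as $j\to\infty$.

For suitable fixed $r_0$ and $A_1$, the region $\mathcal C+3\ell e_d$ is at distance at least $2\ell$ from $\Om_1$ and stays away from $\p\O$. Lemma \ref{lem:prop} applies in this region to a constant multiple of $\Q$, with $N$ replaced by a small multiple of $N$. We conclude that
\begin{equation}\label{eq:Qsmall}
\Q(g_\ell,g'_\ell)\to0\qquad\text{for all }g,g'\in\mathcal G.
\end{equation}

\emph{Step 4: the limit of $\Q$.} Dilate by $1/\ell$ about $z$. The medium $\CC_1$ converges almost everywhere to a half-space medium with tensor $\mathbb A\ne\CC_0$. The gradients of the rescaled solutions thus converge in $L^2$ to $\n u^g_{\mathbb A}$ and $\n u^{g'}_{\mathbb A}$. The tensor $\eta^{-1}(\CC_2\circ\Phi-\CC_1)$ converges almost everywhere to $\dot\CC\,\mathbf 1_{\RR^d_-}$, with $\dot\CC$ constant and isotropic.

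Since $\omega/\eta\to0$, the function $h/(\eta\ell)$ converges locally uniformly to a constant $h_0$. Hence
\[
(\eta\ell)^{-1}\theta(\ell x)\to h_0\,\zeta(x_d/\kappa)X_0
\]
locally uniformly, and the gradients converge weakly-$*$ in $L^\infty$. Here $X_0$ is the limit of $X(z)$ and $\kappa=X_0\cdot e_d\in(0,1]$. By the choice of $z$, either $|h_0|\ge1/2$ or $|\dot\CC|\ge1/2$.

We can now pass to the limit in Lemma \ref{lem:shape}. The terms containing $\n\theta$ converge to $h_0$ times those for the deformation $x\mapsto x+t\zeta(x_d/\kappa)X_0$, differentiated at $t=0$. That deformation maps $\RR^d_-$ onto $\{x_d<\kappa t\}$. Therefore
\[
\Q(g_\ell,g'_\ell)\to\kappa h_0\,\mathcal S(g,g')-\int_{\RR^d_-}\dot\CC\n u^g_{\mathbb A}:\n u^{g'}_{\mathbb A}.
\]
By \eqref{eq:Qsmall} and Lemma \ref{lem:lin}, $h_0=0$ and $\dot\CC=0$. This contradiction proves the theorem.
\end{proof}

\subsection{Sharpness of the rates}
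The lower bound uses a rotational symmetry, in the spirit of \cite{Ma}.

\begin{theorem}\label{thm:sharp}
Let $s>1$, fix Lam\'e constants different from those of the background, and let $A$ be large enough. For every $N\ge1$ there are two admissible inclusions with these constants such that their EMTs of order at most $N$ coincide and
\[
\delta\ge cN^{-s}.
\]
For both kinds of data, these inclusions satisfy $\sup_n\eps(n)\le Ce^{-cN}$. Consequently, neither term in the bound for $\delta$ in Theorem \ref{thm:rates}(a) can be improved.
\end{theorem}
\begin{proof}
Place the origin at a point of $B_1$, taken in $D$ in the case of boundary data. Let $\rho_0$ be a smooth radial defining function of a small ball about this point. Let $\psi$ be a cutoff in $|x|$, supported away from zero and equal to $1$ near the boundary of the ball. With $m=2N+3$ and a small fixed $a>0$, put
\[
\rho_\pm=\rho_0\pm a\,m^{-s}\psi(|x|)\operatorname{Re}\Big(\frac{x_1+{\rm i}x_2}{|x|}\Big)^m.
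\]
Both inclusions are admissible. At the point of $\p\Om_+$ on the positive $x_1$-axis we have $|\rho_-|=2am^{-s}$, so $\delta\gtrsim m^{-s}$.

Rotate $\Om_+$ by an angle $\vartheta$ in the $(x_1,x_2)$-plane. For $H,F\in\mathcal P_N$, the resulting $M(H,F)$ is a trigonometric polynomial in $\vartheta$ of degree at most $2N+2$. It has period $2\pi/m$, so it is constant. The angle $\pi/m$ gives $\Om_-$. Hence the EMTs of order at most $N$ agree.

Now let $H,F$ be background solutions in $B_2$ or in $D$. Since the inclusions lie in a small ball, truncating the Taylor series at degree $N$ gives
\[
|(M_+-M_-)(H,F)|\lesssim2^{-N}\|\n H\|_{L^2}\|\n F\|_{L^2}.
\]
This is the assertion for EMT data.

For boundary data, let $u$ solve $\dv(\CC\n u)=0$ in $D$. Define $w$ on $\RR^d$ by $a_0(w,\varphi)=-\int(\CC-\CC_0)\n u:\n\varphi$. Then $H=u-w$ is a background solution in $D$, its gradient is controlled by that of $u$, and \eqref{eq:w} holds. Apply this to solutions $u_+$ and $u_-$ with traces $\phi$ and $\phi'$, obtaining $H$ and $F$. By \eqref{eq:diff} and \eqref{eq:ME},
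\[
\langle(\Lambda_+-\Lambda_-)\phi,\phi'\rangle=\int(\CC_+-\CC_-)\n u_+:\n u_-=(M_+-M_-)(H,F).
\]
Thus $\eps_\Gamma\lesssim2^{-N}$.
\end{proof}

\section{Analytic shape recovery}\label{sec:formula}
By Theorem \ref{thm:rates}, any admissible inclusion that fits the data recovers the true one at the optimal rate. We now give a closed formula, with a slower rate but for a much larger class.

Let $\Om\subset B_1$ be any nonempty open set with $\RR^d\setminus\overline\Om$ connected. Its moduli $\tilde\lambda(x),\tilde\mu(x)$ are unknown and merely measurable. We assume that
\begin{equation}\label{eq:jump}
\pm(\tilde\mu-\mu)\ge A^{-1}\quad\text{a.e. in }\Om
\end{equation}
for one choice of sign, and we impose no jump condition on $\tilde\lambda$. Constants in this section may depend on $\Om$.

Let $p_1,\dots,p_J$ be a basis of the span of the homogeneous harmonic polynomials of degrees $2,\dots,N+1$. Then $\n p_i\in\mathcal P_N$. With the sign in \eqref{eq:jump}, define
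\begin{equation}\label{eq:formula}
\begin{gathered}
\mathsf m_{ik}=\pm M(\n p_i,\n p_k),\qquad
\mathcal K_N(x)=\sum_{i,k=1}^J(\mathsf m^{-1})_{ik}\,\n^2p_i(x):\n^2p_k(x),\\
\Om_N=\{x\in B_1:\ \mathcal K_N(x)\le N^d\}.
\end{gathered}
\end{equation}
For $d=2$, the entries of $\mathsf m$ are, up to normalization, the complex contracted EMTs used in \cite{CL}. The function $\mathcal K_N$ is the reciprocal of a Christoffel function. Such functions were used to recover sets from ordinary moments in \cite{GPSS,LP}. Divergence-free fields were used to isolate the shear modulus in \cite{GHP}.

\begin{theorem}\label{thm:formula}
The matrix $\mathsf m$ is positive definite, and the following statements hold.
\begin{itemize}
\item[(a)] Each compact subset of $\Om$ lies in $\Om_N$ for large $N$. Each compact set disjoint from $\overline\Om$ is disjoint from $\Om_N$ for large $N$.
\item[(b)] Suppose that $\overline\Om$ has positive reach, as is the case when $\Om$ is a finite union of separated convex or $C^{1,1}$ bodies. Then
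\[
\{x:\dist(x,\RR^d\setminus\Om)\ge C/N\}\subset\Om_N\subset\{x:\dist(x,\Om)\le C/N\}.
\]
\item[(c)] Both statements remain true if $M$ is replaced by a symmetric form whose error, measured in the norm defining $\eps(N)$, is at most $e^{-CN}$.
\end{itemize}
\end{theorem}
\begin{proof}
Let $H=\n p$ with $p$ harmonic. Its strain $\n^2p$ is trace free, so $(\CC-\CC_0)\n H=2(\tilde\mu-\mu)\n^2p$. From \eqref{eq:w} and the Cauchy--Schwarz inequality,
\[
M(H,H)=2\int_\Om(\tilde\mu-\mu)|\n^2p|^2-a(w,w),\qquad 0\le a(w,w)\le2\int_\Om\frac{(\tilde\mu-\mu)^2}{\tilde\mu}|\n^2p|^2.
\]
These are the usual energy inequalities \cite{Ik}. They show that $\pm M(\n p,\n p)$ is comparable to $\|\n^2p\|^2_{L^2(\Om)}$. Hence $\mathsf m>0$, and $\mathcal K_N(x)$ is comparable to
\begin{equation}\label{eq:sup}
\sup\big\{|\n^2p(x)|^2\big/\|\n^2p\|^2_{L^2(\Om)}:\ p\text{ harmonic},\ 2\le\deg p\le N+1\big\}.
\end{equation}
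Since $\Om$ contains a ball, $\|\n^2p\|_{L^2(B_2)}\le C^N\|\n^2p\|_{L^2(\Om)}$. The error in (c) therefore changes the form by at most a factor of two, and it suffices to estimate \eqref{eq:sup}. The mean value property gives $\mathcal K_N(x)\lesssim\dist(x,\RR^d\setminus\Om)^{-d}$ in $\Om$. This proves the first halves of (a) and (b).

For exterior points we use the Bernstein--Walsh theorem for harmonic functions \cite{BL}. Let $K$ be compact with connected complement, and let $U\supset K$ be open. Then each bounded harmonic function $q$ on $U$ is within $Ce^{-cN}\sup_U|q|$, uniformly on $K$, of a harmonic polynomial of degree at most $N$. Here is a short proof. The Newtonian potential of a measure on $K$ of total variation one that annihilates these polynomials is $O(2^{-N})$ on a distant ball. By \eqref{eq:john}, it is $O(e^{-cN})$ on compact subsets of the complement of $K$. Pair it with the Laplacian of a cutoff of $q$ and apply the Hahn--Banach theorem.

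Let $x_0\notin\overline\Om$, and let $K$ be the union of a small closed ball about $x_0$ and a compact neighborhood of $\overline\Om$. We can choose these sets disjoint and such that $K$ has connected complement. Approximate the function equal to $x_1x_2$ near the ball and to $0$ near the rest of $K$. Interior estimates and \eqref{eq:sup} give $\mathcal K_N\gtrsim e^{cN}$ near $x_0$. A covering argument completes the proof of (a).

For (b), let $r_0>0$ be smaller than the reach. By (a), it suffices to consider $x$ with $t=\dist(x,\Om)\in(0,r_0/4]$. There is a ball of radius $r_0$ disjoint from $\Om$ whose center $z$ satisfies $|x-z|=r_0-t$.

Let $q_i$ be the exterior zonal harmonic of degree $i\ge1$ with center $z$ and axis $x-z$. Normalize it to be positive at $x$ and to have $\|\n^2q_i\|_{L^2(|y-z|>r_0)}=1$. The space of spherical harmonics of degree $i$ has dimension comparable to $i^{d-2}$, so
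\[
\p_r^2q_i(x)\gtrsim i^{(d-1)/2}(1-t/r_0)^{-i}.
\]
The Hessians of the $q_i$ are mutually orthogonal outside the ball. Hence $q=\sum_{i=n}^{2n}q_i$ satisfies
\[
\|\n^2q\|^2_{L^2(\Om)}\le n+1,\qquad|\n^2q(x)|^2\gtrsim n^{d+1}e^{2nt/r_0}.
\]
Moreover, $|q|\le C^n$ on the $r_0/2$-neighborhood $U$ of $\Om$. The closed $r_0/3$-neighborhood $K$ has connected complement, as one sees by moving points outwards along normal rays. Take $n=\lfloor c_1N\rfloor$ with $c_1$ small. Then $q$ can be replaced by a harmonic polynomial of degree at most $N$, with an exponentially small error in $\n^2q$ on the $r_0/4$-neighborhood of $\Om$. Thus $\mathcal K_N(x)\gtrsim N^de^{cNt}$, which exceeds $N^d$ when $t>C/N$.
\end{proof}

\section{Conclusion}\label{sec:conc}
We have identified the resolution of EMTs and of local boundary measurements for inclusions with piecewise constant Lam\'e parameters. For $C^s$ boundaries it is $N^{-s}+|\log\eps|^{-s}$ in every dimension, and for analytic boundaries the stability is of H\"older type. Formula \eqref{eq:formula} recovers multiple inclusions directly, without knowledge of their moduli.

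Some questions remain. The constant in Theorem \ref{thm:main} comes from a compactness argument and is not computed. We prove sharpness for the shape but not for the moduli. The explicit formula requires \eqref{eq:jump} and is shown to converge only at the rate $1/N$; a closed formula attaining $N^{-s}$ would be valuable. Finally, our argument reaches only interfaces that can be approached through the background, and so it does not cover nested inclusions.

\end{document}
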